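\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,setspace}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\epsilon}
\let\oldproofname=\proofname
\renewcommand{\proofname}{\rm\bf{\oldproofname}}

\title{On triangle decompositions of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setstretch{1.1}
\maketitle

\begin{abstract}
We determine exactly which complete multipartite graphs have a fractional edge-decomposition into triangles. The answer is a family of quadratic inequalities in the part sizes, some of which do not follow from the necessary conditions of Colbourn. By adapting the flow method of Dross and of Dukes and Horsley, and applying a theorem of Keevash, we show that a large complete multipartite graph which satisfies these inequalities with a little room to spare has a triangle decomposition whenever its degrees are even and its number of edges is divisible by three. This gives an asymptotic solution to the existence problem for group divisible designs with block size three and arbitrary group sizes.
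\end{abstract}

\section{Introduction}

A graph has a \emph{$K_3$-decomposition} if its edges can be partitioned into triangles. It has a \emph{fractional $K_3$-decomposition} if its triangles can be given nonnegative weights in such a way that the triangles on any one edge have total weight 1. A graph with a $K_3$-decomposition must be \emph{$K_3$-divisible}, meaning that every degree is even and the number of edges is a multiple of 3.

A \emph{type} is a list $g=(g_1,\ldots,g_s)$ of $s \geq 2$ positive integers, and its \emph{order} is $n=g_1+\cdots+g_s$. We write $K_g$ for the complete multipartite graph whose parts, called \emph{groups}, have sizes $g_1,\ldots,g_s$. A $K_3$-decomposition of $K_g$ is a \emph{group divisible design with block size three}, or \emph{$3$-GDD}, of type $g$. It is a long-standing problem to decide which types occur. Hanani \cite{Han} solved it when all the groups have the same size, and Colbourn, Hoffman and Rees \cite{CHR} when all but one do. Further families were settled in \cite{BH,CCK,CKK}.

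For general types, Colbourn \cite{Col} found a list of necessary conditions and showed that they are sufficient when $n \leq 60$. Take $g_1 \geq \cdots \geq g_s$. Apart from divisibility, and conditions that concern only $s=3$ or equality in \eqref{E:star}, the list consists of
\begin{align}
g_1 &\leq g_3+\cdots+g_s, \label{E:star}\\
2g_2g_3 &\geq g_1\big(g_2+g_3-(g_4+\cdots+g_s)\big), \label{E:fan}\\
\sum_{i \in I,\, j \notin I} g_ig_j &\leq 2\sum_{\{i,j\} \subseteq I} g_ig_j+2\sum_{\{i,j\} \cap I=\emptyset} g_ig_j \quad \text{for each } I \subseteq \{1,\ldots,s\}. \label{E:cut}
\end{align}
The most general sufficient conditions that we know of come from results on minimum degree. Dross \cite{Dro} proved that minimum degree $0.9n$ forces a fractional $K_3$-decomposition, and Dukes and Horsley \cite{DH} lowered this to $0.852n$ for large $n$. Barber, K\"uhn, Lo and Osthus \cite{BKLO} showed how to pass from such results to $K_3$-decompositions. Delcourt and Postle \cite{DP} have now proved the conjecture of Nash-Williams, and so divisibility is sufficient when $n$ is large and $g_1 \leq \frac14n$. However, a group of a $3$-GDD can contain almost half of the points, and in the range $\frac14n<g_1<\frac12n$ existence depends on the sizes of all the groups.

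Here we find the inequalities that govern the problem. For a list $a$ of nonnegative numbers, let
\[|a|=\sum_i a_i \qquad\text{and}\qquad \Phi(a)=|a|^2-4\sum_i a_i^2.\]
A \emph{signed partition} of $\{1,\ldots,s\}$ is a partition of this set into \emph{cells}, together with a sign $\sigma_i \in \{1,-1\}$ for each index $i$. It determines a \emph{residue} $d$ of $g$, which is the list with one entry $d_C=|\sum_{i \in C}\sigma_ig_i|$ for each cell $C$. We call $g$ \emph{feasible} if $\Phi(g) \geq \Phi(d)$ for every residue $d$ of $g$.

\begin{theorem}\label{T:frac}
The graph $K_g$ has a fractional $K_3$-decomposition if and only if $g$ is feasible.
\end{theorem}

Feasibility is strictly stronger than \eqref{E:star}--\eqref{E:cut}. In Section~\ref{S:residues} we give a type of order 143 which shows that Colbourn's conditions are not sufficient in general.

For $0 \leq \e \leq 1$, we say that a type $g$ of order $n$ is \emph{$\e$-feasible} if
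\[\Phi(g)-\Phi(d) \geq \e n(n-|d|) \quad\text{for every residue $d$ of $g$.}\]
The factor $n-|d|$ is needed because $g$ is a residue of itself. Theorem~\ref{T:frac} says that the type of a $3$-GDD must be $0$-feasible. We prove that, for large orders, any fixed positive $\e$ is enough. This remains true when a sparse set of edges is removed, so the result also applies to the completion of partial designs.

\begin{theorem}\label{T:int}
For each $\e \in (0,1]$ there are $\gamma>0$ and $N$ with the following property. Let $g$ be an $\e$-feasible type of order $n>N$, and let $G$ be obtained from $K_g$ by deleting the edges of a graph of maximum degree at most $\gamma n$. Then $G$ has a $K_3$-decomposition if and only if it is $K_3$-divisible.
\end{theorem}

Our last result shows that every feasible type is realised after scaling and, subject to an obvious parity condition, after a small perturbation.

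\begin{theorem}\label{T:dense}
\leavevmode
\begin{itemize}[nosep]
\item[(i)] A type $g$ is feasible if and only if there is a $3$-GDD of type $(\lambda g_1,\ldots,\lambda g_s)$ for some positive integer $\lambda$.
\item[(ii)] Let $\eta>0$ and let $n$ be sufficiently large. Each feasible type of order $n$ whose entries all have the same parity can be extended to the type of a $3$-GDD by adding groups of size at most $5$ that contain at most $\eta n$ points in total.
\end{itemize}
\end{theorem}

We do not prove that feasibility and divisibility are together sufficient for every type. We return to this question after the proofs.

Our argument follows the method of \cite{Dro,DH}, in which an approximately correct weighting of the triangles is repaired by moving weight through copies of $K_4$, and the max-flow min-cut theorem decides whether the repair can be made. Those papers begin with the uniform weighting, which may be far from correct in our setting. Section~\ref{S:residues} uses duality to prove Theorem~\ref{T:frac}, in a form that will supply a better starting point. Section~\ref{S:bounds} collects some estimates on feasible types. The flow argument is given in Section~\ref{S:flow}. In Section~\ref{S:int} we convert the resulting fractional decompositions into $K_3$-decompositions.

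\section{Residues and the barriers they give}
\label{S:residues}

Fix a type $g$ of order $n$, and let $V_1,\ldots,V_s$ be the groups of $K_g$. Given a weighting $\omega$ of the triangles of a graph, the \emph{weight on an edge} $e$, written $\omega(e)$, is the total weight of the triangles containing $e$.

Let $y=(y_{ij})$ be a real vector indexed by the $2$-subsets of $\{1,\ldots,s\}$. We call $y$ \emph{valid} if $y_{ij}+y_{ik}+y_{jk} \geq 0$ for all distinct $i,j,k$. For a list $a=(a_1,\ldots,a_s)$, put
\[Q_y(a)=\sum_{i<j}y_{ij}a_ia_j.\]
We write $y=y^+-y^-$, where $y^+$ and $y^-$ are the positive and negative parts of $y$. Valid vectors were used to study triangle decompositions by Garaschuk \cite{Gar}, and the cone that they form is the subject of \cite{DG}. They are also the starting point of \cite{DP}.

\begin{lemma}\label{L:farkas}
Let $b_{ij}$ be a real number for each pair $\{i,j\}$. The triangles of $K_g$ can be given nonnegative weights so that each edge between $V_i$ and $V_j$ has weight $b_{ij}$ if and only if $\sum_{i<j}b_{ij}g_ig_jy_{ij} \geq 0$ for every valid $y$. In this case the weight of a triangle can be taken to depend only on the groups that it meets.
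\end{lemma}

\begin{proof}
Given such a weighting, let $x_{ijk}$ be the total weight of the triangles that meet $V_i$, $V_j$ and $V_k$. Then $\sum_kx_{ijk}=b_{ij}g_ig_j$ for each pair $\{i,j\}$. Conversely, from a nonnegative solution of these equations we obtain a weighting by sharing $x_{ijk}$ equally among the corresponding triangles. Now apply Farkas' lemma to the equations.
\end{proof}

\begin{lemma}\label{L:necessary}
For each residue $d$ of $g$ there is a valid $y$ such that $4Q_y(g)=\Phi(g)-\Phi(d)$.
\end{lemma}

\begin{proof}
Take a signed partition with residue $d$. By reversing all the signs in some cells, we may assume that $d_C=\sum_{i \in C}\sigma_ig_i$ for each cell $C$. Define
\[y_{ij}=\begin{cases}
\frac12(1+3\sigma_i\sigma_j) & \text{if $i$ and $j$ are in the same cell;}\\
\frac12(1-\sigma_i\sigma_j) & \text{otherwise.}
\end{cases}\]
If $y_{ij}$ is negative, then $y_{ij}=-1$ and $i$ and $j$ are in the same cell with opposite signs. In that case $y_{ik}+y_{jk}=1$ for every other index $k$. So $y$ is valid.

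The sum of $2\sigma_i\sigma_jg_ig_j$ over the pairs within cells is $\sum_C d_C^2-\sum_i g_i^2$, and its sum over the remaining pairs is $|d|^2-\sum_C d_C^2$. Therefore
\[4Q_y(g)=\Big(n^2-\sum_i g_i^2\Big)+3\Big(\sum_C d_C^2-\sum_i g_i^2\Big)-\Big(|d|^2-\sum_C d_C^2\Big)=\Phi(g)-\Phi(d).\qedhere\]
\end{proof}

One case will be used several times. Suppose that one cell is $I \cup J$, with sign $1$ on $I$ and $-1$ on $J$, and that all other cells are singletons. Let $a$, $b$ and $z$ be the sums of $g_i$ over $I$, over $J$, and over the remaining indices. Then $n-|d|=2\min(a,b)$ and, by evaluating $Q_y(g)$ for the vector above,
\begin{equation}\label{E:oneCell}
\tfrac14\big(\Phi(g)-\Phi(d)\big)=2\sum_{\{i,j\} \subseteq I}g_ig_j+2\sum_{\{i,j\} \subseteq J}g_ig_j-ab+z\min(a,b).
\end{equation}
So feasibility implies \eqref{E:star}, \eqref{E:fan} and \eqref{E:cut}, by taking $(I,J)$ to be $(\{1\},\{2\})$, $(\{1\},\{2,3\})$ and a bipartition of $\{1,\ldots,s\}$, respectively.

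To see that the converse fails, let $g$ have one group of size 59, three of size 23 and fifteen of size 1. Then $n=143$, all degrees of $K_g$ are even, and $K_g$ has $7683=3 \cdot 2561$ edges. Conditions \eqref{E:star} and \eqref{E:fan} hold strictly. Condition \eqref{E:cut} holds because $\Phi(g)=117$, whereas a residue with only one entry has $\Phi(d) \leq 0$. But cancelling the three groups of size 23 against the largest group gives a residue $d$ with one entry 10 and fifteen entries 1, and $\Phi(d)=165$. So there is no $3$-GDD of type $g$. This can also be seen directly. The triangles at each of the 59 points of the largest group use at least $\frac12(69-15)=27$ edges between groups of size 23, and $59 \cdot 27>3 \cdot 23^2$.

We now show that residues give the only barriers to a fractional decomposition. We repeatedly replace two entries of a list by their difference, as in the partitioning heuristic of Karmarkar and Karp \cite{KK}. The point is to let a valid vector choose the two entries.

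\begin{lemma}\label{L:difference}
If $0 \leq \e \leq 1$ and $g$ is $\e$-feasible, then $Q_y(g) \geq \frac{\e}{4}Q_{y^-}(g)$ for every valid $y$.
\end{lemma}

\begin{proof}
We define lists $a^0=g,a^1,\ldots,a^r$ of length $s$. Suppose that $a=a^{t-1}$ has been defined. If $y_{ij} \geq 0$ whenever $a_i$ and $a_j$ are both positive, we stop. Otherwise, among the pairs of indices at which $a$ is positive, choose a pair $\{p,q\}$ for which $y_{pq}$ is least, and put $M_t=-y_{pq}$. Label the pair so that $a_p \geq a_q$, and form $a^t$ by replacing $a_p$ with $a_p-a_q$ and $a_q$ with 0.

The support shrinks at each step. So the process stops, and $M_1 \geq \cdots \geq M_r>0$. Put $M_{r+1}=0$. Apart from zero entries, which do not affect $\Phi$, each $a^t$ is a residue of $g$. Indeed, if we begin with positive singleton cells, then a step corresponds to reversing the signs in the cell of $q$ and merging it with the cell of $p$.

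Consider step $t$, and let $z=|a|-a_p-a_q$. Direct calculation gives
\[\Phi(a^{t-1})-\Phi(a^t)=4a_q(z-a_p).\]
Since $y$ is valid, $y_{pk}+y_{qk} \geq M_t$ for each $k \notin \{p,q\}$. Hence
\[Q_y(a^{t-1})-Q_y(a^t)=a_q\sum_{k \neq p,q}a_k(y_{pk}+y_{qk})-M_ta_pa_q \geq \tfrac14M_t\big(\Phi(a^{t-1})-\Phi(a^t)\big).\]
We sum over $t$ and use $Q_y(a^r) \geq 0$. Summation by parts and $\e$-feasibility then give
\begin{equation}\label{E:abel}
Q_y(g) \geq \frac14\sum_{t=1}^r(M_t-M_{t+1})\big(\Phi(g)-\Phi(a^t)\big) \geq \frac{\e n}{4}\sum_{t=1}^r(M_t-M_{t+1})\big(n-|a^t|\big).
\end{equation}

On the other hand, $y^-_{ij} \leq M_t$ for all pairs in the support of $a^{t-1}$. So step $t$ decreases $Q_{y^-}$ by at most $M_tn(|a^{t-1}|-|a^t|)$. Because $Q_{y^-}(a^r)=0$, a second summation by parts gives
\[Q_{y^-}(g) \leq n\sum_{t=1}^r(M_t-M_{t+1})\big(n-|a^t|\big).\]
The result follows by comparing this with \eqref{E:abel}.
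\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:frac}}}]
By Lemma~\ref{L:farkas}, $K_g$ has a fractional $K_3$-decomposition if and only if $Q_y(g) \geq 0$ for all valid $y$. This condition implies feasibility by Lemma~\ref{L:necessary}, and is implied by it by Lemma~\ref{L:difference} with $\e=0$.
\end{proof}

\section{Bounds for feasible types}
\label{S:bounds}

We begin with some consequences of feasibility. We then consider the effect of merging small groups and of adding new ones.

\begin{lemma}\label{L:basic}
Let $0 \leq \e \leq 1$ and let $g$ be an $\e$-feasible type of order $n$ with $g_1 \geq \cdots \geq g_s$. Then
\begin{itemize}[nosep]
\item[(i)] $g_1+\frac12\e n \leq g_3+\cdots+g_s$, and so $2n-4g_1 \geq \e n$;
\item[(ii)] the groups can be distributed among five classes that each contain at least $\frac1{10}\e n$ vertices; and
\item[(iii)] $\Phi(g) \geq -\frac13n^2$.
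\end{itemize}
\end{lemma}

\begin{proof}
With $I=\{1\}$ and $J=\{2\}$, \eqref{E:oneCell} gives $4g_2(z-g_1) \geq 2\e ng_2$, where $z=g_3+\cdots+g_s$. This proves (i). In particular, $s \geq 3$.

For (ii), take $I=\{1,4\}$ and $J=\{2,3\}$, where $g_4=0$ if $s=3$. The first three terms on the right of \eqref{E:oneCell} have sum
\[(g_1-g_2)(g_4-g_3)+(g_1-g_3)(g_4-g_2) \leq 0.\]
So $4z\min(a,b) \geq 2\e n\min(a,b)$, where now $z=\sum_{i \geq 5}g_i$. Thus $z \geq \frac12\e n$. Put the groups into five classes according to their indices modulo 5. The smallest class has $g_5+g_{10}+\cdots \geq \frac15z$ vertices.

For (iii), use a single cell. Take $\sigma_1=1$ and $\sigma_2=-1$, and give each later index in turn the sign opposite to that of the current sum (either sign if this sum is 0). By (i), the sum is at some stage at most $g_3$ in absolute value, and it remains so afterwards. Hence $\Phi(g) \geq -3g_3^2 \geq -\frac13n^2$.
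\end{proof}

\begin{lemma}\label{L:smallRho}
Let $g$ be a type of order $n$ with largest entry $m$, let $d$ be a residue of $g$, and let $\rho=n-|d|$. Then $\Phi(g)-\Phi(d) \geq \rho(2n-4m-2\rho)$.
\end{lemma}

\begin{proof}
Consider a cell $C$ in which the entries of the two signs have sums $a$ and $b$, where $a \geq b$. Lower the entries on the heavier side by a total of $b$, keeping them nonnegative. This reduces their sum of squares by at most $2mb$, and the new sum of squares is at most $(a-b)^2=d_C^2$. The entries on the lighter side have sum of squares at most $b^2$. So $\sum_{i \in C}g_i^2-d_C^2 \leq 2mb+b^2$. The values of $b$ for the various cells add up to $\frac12\rho$, and hence $\sum_i g_i^2-\sum_C d_C^2 \leq m\rho+\frac14\rho^2$. The result follows because $n^2-|d|^2=2n\rho-\rho^2$.
\end{proof}

\begin{lemma}\label{L:merge}
Let $g$ be an $\e$-feasible type of order $n$, and let $0<\beta \leq \frac1{64}\e^2$. If $g'$ is obtained from $g$ by merging groups, and each group formed by merging has size at most $2\beta n$, then $g'$ is $\frac{\e}{2}$-feasible.
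\end{lemma}

\begin{proof}
Let $d$ be a residue of $g'$ and let $\rho=n-|d|$. Then $d$ is also a residue of $g$, and $\Phi(g') \geq \Phi(g)-8\beta n^2$. If $\rho \geq \frac14\e n$, then $8\beta n^2 \leq \frac12\e n\rho$, and so $\Phi(g')-\Phi(d) \geq \frac12\e n\rho$.

Suppose that $\rho<\frac14\e n$. By Lemma~\ref{L:basic}(i) and the bound on $\beta$, the largest entry $m$ of $g'$ satisfies $2n-4m \geq \e n$. So Lemma~\ref{L:smallRho} gives $\Phi(g')-\Phi(d) \geq \rho(\e n-2\rho) \geq \frac12\e n\rho$.
\end{proof}

The next lemma is needed only for Theorem~\ref{T:dense}(ii).

\begin{lemma}\label{L:pad}
Let $g$ be a feasible type of order $n$. Let $g^*$ be obtained from $g$ by adding groups of size at most $5$ that contain $\ell$ points in total, where $640 \leq \ell \leq \frac18n$. Then $g^*$ is $\e$-feasible for $\e=\frac{\ell^2}{41n^2}$.
\end{lemma}

\begin{proof}
Let $d$ be a residue of $g^*$ and let $\rho=n+\ell-|d|$. Each entry of $g^*$ is at most $\frac12n$ by Lemma~\ref{L:basic}(i). So, if $\rho \leq \frac12\ell$, Lemma~\ref{L:smallRho} gives $\Phi(g^*)-\Phi(d) \geq \rho\ell \geq \e(n+\ell)\rho$. We may therefore assume that $\rho>\frac12\ell$. Since $\e(n+\ell)^2 \leq \frac1{32}\ell^2$, it is enough to show that $\Phi(g^*)-\Phi(d) \geq \frac1{32}\ell^2$.

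Let $e$ be the residue of $g$ given by the same signed partition, with $e_C=0$ if $C$ contains only new groups. Number the cells so that $e_1 \geq e_2 \geq \cdots$. Put
\[\ell_C=\max(0,e_C-d_C), \qquad L=\sum_C\ell_C, \qquad \rho_0=n-|e|.\]
If the new groups in $C$ contain $n_C$ points, then $\ell_C \leq n_C$ and $d_C \leq e_C+n_C-2\ell_C$. So $L \leq \ell$, and $|d|=|e|+\ell-2L-z$ for some $z \geq 0$. Note that $\rho=\rho_0+2L+z$. We have
\begin{align*}
\Phi(d) &\leq (|e|+\ell-2L)^2-z^2-4\sum_C(e_C-\ell_C)^2,\\
\Phi(g^*) &\geq \Phi(g)+2n\ell+\ell^2-20\ell.
\end{align*}
Subtracting, we obtain $\Phi(g^*)-\Phi(d) \geq W-20\ell$, where
\begin{equation}\label{E:W}
W=\big(\Phi(g)-\Phi(e)\big)+2\ell\rho_0+4L(\ell-L)+z^2+4\sum_C\ell_C\big(|e|-2e_C+\ell_C\big).
\end{equation}
Because $20\ell \leq \frac1{32}\ell^2$, it suffices to show that $W \geq \frac1{16}\ell^2$.

Let $f=|e|-e_1$ and $u=e_1-f$. Every term of \eqref{E:W} is nonnegative, except possibly the term $4\ell_1(\ell_1-u)$ for the first cell. If $u>0$, then the list with the single entry $u$ is a residue of $g$, and so $\Phi(g)+3u^2 \geq 0$. Also $\Phi(e) \leq |e|^2-4e_1^2=-3u^2-4fu$. Thus
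\begin{equation}\label{E:uBound}
\Phi(g)-\Phi(e) \geq \big(\Phi(g)+3u^2\big)+4fu \geq 4fu \qquad\text{if $u>0$.}
\end{equation}

\noindent{\bf Case 1.} Suppose that $u \geq \ell$. Using \eqref{E:uBound} and $\rho_0=n-2f-u$, we have
\[W \geq \big(\Phi(g)+3u^2\big)+2\ell(n-3u)+4f(u-\ell)+4(\ell-\ell_1)u+4\ell_1^2.\]
The first two terms have nonnegative sum. This is clear if $3u \leq n$, and otherwise Lemma~\ref{L:basic}(iii) gives $\Phi(g)+3u^2 \geq \frac13(3u+n)(3u-n) \geq 2\ell(3u-n)$. Hence $W \geq 4(\ell-\ell_1)\ell+4\ell_1^2 \geq 3\ell^2$.

\noindent{\bf Case 2.} Suppose that $u<\ell$ and $|e| \leq \frac12n$. Then $\rho_0 \geq 4\ell$, and $W \geq 2\ell\rho_0-4\ell^2 \geq 4\ell^2$.

\noindent{\bf Case 3.} Suppose that $u<\ell$ and $|e|>\frac12n$. Then $f=\frac12(|e|-u) \geq \ell$, and so $\Phi(g)-\Phi(e) \geq 4\ell_1u$ by \eqref{E:uBound} if $u>0$, and trivially otherwise. For each cell other than the first two, $|e|-2e_C \geq \frac13|e| \geq \ell$. So the first and last terms of \eqref{E:W} together contribute at least
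\[4\ell_1^2+4\ell_2^2+4\ell(L-\ell_1-\ell_2) \geq 2L^2.\]
It follows that $W \geq 2\ell\rho_0+2\ell L+z^2 \geq \ell(\rho-z)+z^2$. This is at least $\frac14\ell^2$ if $z \leq \frac14\ell$, and at least $\frac1{16}\ell^2$ otherwise.
\end{proof}

\section{The approach of Dross with a nonuniform start}
\label{S:flow}

Our aim in this section is a fractional $K_3$-decomposition with small weights for each dense spanning subgraph of $K_g$. The initial weighting comes from Lemma~\ref{L:difference}. It is important that it gives every triangle some weight that can later be taken away.

\begin{lemma}\label{L:start}
Let $\e>0$ and let $g$ be an $\e$-feasible type of order $n$. Then $K_g$ has a fractional $K_3$-decomposition in which each triangle meeting $V_i$, $V_j$ and $V_k$ has weight at least $\frac{\e}{5n}$ and at most $1/\max(g_i,g_j,g_k)$.
\end{lemma}

\begin{proof}
First give each triangle weight $\frac{\e}{5n}$. Each edge between $V_i$ and $V_j$ then needs further weight $b_{ij}$, where $1-\frac{\e}{5} \leq b_{ij} \leq 1$. If $y$ is valid, Lemma~\ref{L:difference} gives $Q_{y^+}(g)=Q_y(g)+Q_{y^-}(g) \leq \frac5{\e}Q_y(g)$, and so
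\[\sum_{i<j}b_{ij}g_ig_jy_{ij} \geq Q_y(g)-\tfrac{\e}{5}Q_{y^+}(g) \geq 0.\]
By Lemma~\ref{L:farkas}, the further weight can be supplied so that triangles meeting the same three groups have the same weight. An edge between $V_i$ and $V_j$ is in $g_k$ triangles that meet $V_k$, and the upper bound follows.
\end{proof}

Following \cite{DH}, two disjoint edges $ab$ and $cd$ of a graph $G$ form a \emph{rooted pair} if $\{a,b,c,d\}$ induces a copy of $K_4$. For $A \subseteq E(G)$, let $\kappa_A$ be the number of rooted pairs with exactly one edge in $A$. The switch of Dross \cite{Dro} subtracts $\frac12\xi$ from the weights of the triangles $abc$ and $abd$, and adds $\frac12\xi$ to those of $acd$ and $bcd$. This moves weight $\xi$ from $ab$ to $cd$ and leaves the weight on every other edge unchanged. The next lemma is the flow argument of \cite{Dro}, as presented in \cite{DH}, with arbitrary initial and target weights.

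\begin{lemma}\label{L:flow}
Let $G$ be a graph of order $n$, and let $\omega$ give each triangle of $G$ weight at least $w>0$. Let $b:E(G) \rightarrow \mathbb{R}$ satisfy $\sum_eb(e)=\sum_e\omega(e)$. Suppose that
\[\sum_{e \in A}\big(\omega(e)-b(e)\big) \leq \frac{2w}{3n}\kappa_A \quad\text{for each $A \subseteq E(G)$.}\]
Then the weight of each triangle can be changed by at most $w$ so that each edge $e$ has weight $b(e)$. In particular, the new weights are nonnegative.
\end{lemma}

\begin{proof}
Put $c=\frac{2w}{3n}$. Form a network whose nodes are a source, a sink and the edges of $G$. Join the two edges of each rooted pair by arcs of capacity $c$ in both directions. If $\omega(e)>b(e)$, add an arc of capacity $\omega(e)-b(e)$ from the source to $e$. If $\omega(e)<b(e)$, add an arc of capacity $b(e)-\omega(e)$ from $e$ to the sink. The arcs at the source and the arcs at the sink have the same total capacity, say $z$.

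The cut whose source side contains exactly the edges in $A$ has capacity
\[z-\sum_{e \in A}\big(\omega(e)-b(e)\big)+c\kappa_A \geq z.\]
So there is a flow of value $z$. Apply the switch to each rooted pair, with $\xi$ equal to the net flow through that pair. Each edge $e$ then has weight $b(e)$. A triangle lies in fewer than $n$ copies of $K_4$, and each of these contains three rooted pairs. So its weight changes by at most $\frac32nc=w$.
\end{proof}

To apply Lemma~\ref{L:flow} we need many rooted pairs across every cut. The five classes of Lemma~\ref{L:basic}(ii) provide them.

\begin{lemma}\label{L:expand}
Let $G$ be a graph of order $n$ whose vertex set is partitioned into five classes, each of size at least $\alpha n$. Suppose that each vertex is adjacent to all but at most $\frac1{20}\alpha^2n$ of the vertices outside its class. Then, for each bipartition $(A,B)$ of $E(G)$,
\[\kappa_A \geq \tfrac13\alpha^4n^2\min(|A|,|B|).\]
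\end{lemma}

\begin{proof}
For a pair $P$ of classes, let $E_P$ be the set of edges between them, and note that $|E_P| \geq \frac{19}{20}\alpha^2n^2$. Label $P$ with one of $A$ and $B$ that contains at least half of $E_P$. An edge $e$ with no end in either class of $P$ forms a rooted pair with all but at most $\frac1{10}\alpha^2n^2$ edges of $E_P$. So it forms a rooted pair with at least $\frac13\alpha^2n^2$ edges of $E_P$ that lie in the label of $P$.

Suppose first that all ten pairs have the same label, say $B$. Each edge of $A$ avoids some pair of classes, and so $\kappa_A \geq \frac13\alpha^2n^2|A|$.

Otherwise, because the Petersen graph is connected, there are disjoint pairs $P$ and $P'$ with labels $A$ and $B$ respectively. Counting from the edges of $A \cap E_P$ gives $\kappa_A \geq \frac{19}{40}\alpha^2n^2 \cdot \frac13\alpha^2n^2$. This is enough because $\min(|A|,|B|) \leq \frac14n^2$.
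\end{proof}

\begin{lemma}\label{L:spread}
For each $\e \in (0,1]$ there are $\gamma_0 \in (0,\frac14)$ and $K$ with the following property. If $g$ is an $\e$-feasible type of order $n$, and $G$ is obtained from $K_g$ by deleting the edges of a graph of maximum degree at most $\gamma_0n$, then $G$ has a fractional $K_3$-decomposition in which each triangle has weight at most $K/n$.
\end{lemma}

\begin{proof}
Let $\alpha=\frac1{20}\e$, $\beta=10^{-4}\e\alpha^4$, $\gamma_0=\beta^2$ and $K=3/\beta$. Repeatedly merge two groups of size less than $\beta n$ until at most one such group remains. By Lemma~\ref{L:merge}, the resulting type $g'$ is $\frac{\e}{2}$-feasible. Let $G'$ be the spanning subgraph of $G$ formed by the edges that join different groups of $g'$.

We first deal with the other edges of $G$. Each lies inside a merged group, and is in at least $\frac12n$ triangles of $G$ whose third vertex is outside that group. Share weight 1 equally among these triangles. Each such triangle is used for only one edge, and receives weight at most $\frac2n$. An edge $e$ of $G'$ is in at most $4\beta n$ of them. So the weight $b(e)$ that $e$ still requires lies in $[1-8\beta,1]$.

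Apply Lemma~\ref{L:start} to $g'$. All the resulting weights lie between $\frac{\e}{10n}$ and $\frac1{\beta n}$. Discard the triangles that are not in $G'$. An edge of $G'$ loses at most $2\gamma_0n$ triangles, and so its weight now lies in $[1-2\beta,1]$. Multiply all the weights by a constant to obtain a weighting $\omega$ of the triangles of $G'$ with $\sum_e\omega(e)=\sum_eb(e)$. This constant lies in $[1-8\beta,1+3\beta]$. Therefore $|\omega(e)-b(e)| \leq 11\beta$ for each edge $e$ of $G'$, and each triangle of $G'$ has weight between $w=\frac{\e}{20n}$ and $\frac2{\beta n}$.

By Lemma~\ref{L:basic}(ii) applied to $g'$, the graph $G'$ satisfies the hypotheses of Lemma~\ref{L:expand}. So, for each bipartition $(A,B)$ of $E(G')$,
\[\sum_{e \in A}\big(\omega(e)-b(e)\big) \leq 11\beta\min(|A|,|B|) \leq \tfrac1{90}\e\alpha^4\min(|A|,|B|) \leq \frac{2w}{3n}\kappa_A.\]
The first inequality holds because the corresponding sums over $A$ and $B$ add up to zero. Lemma~\ref{L:flow} now gives a nonnegative weighting of the triangles of $G'$ in which each edge $e$ has weight $b(e)$ and each triangle has weight at most $K/n$. Together with the weights assigned earlier, this is the required decomposition.
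\end{proof}

\section{From fractional to integral decompositions}
\label{S:int}

We use the familiar scheme of setting aside a random subgraph, covering almost all of the remaining edges by a nibble, and then using the random subgraph to finish. Two known results are required. The first is the case $r=3$, $\delta=\frac12$ of \cite[Theorem 1.2]{EGJ}.

\begin{theorem}[\cite{EGJ}]\label{T:EGJ}
Let $\theta=\frac1{900}$ and let $\Delta$ be sufficiently large. Let $\mathcal{H}$ be a $3$-uniform hypergraph with at most $\exp(\Delta^{\theta^2})$ edges, maximum degree at most $\Delta$ and maximum codegree at most $\Delta^{1/2}$. Let $\mathcal{W}$ be a set of at most $\exp(\Delta^{\theta^2})$ nonnegative functions on $E(\mathcal{H})$, each satisfying $\sum_X\psi(X) \geq \Delta^{3/2}\max_X\psi(X)$. Then $\mathcal{H}$ has a matching $\mathcal{M}$ such that, for each $\psi \in \mathcal{W}$,
\[\sum_{X \in \mathcal{M}}\psi(X)=(1 \pm \Delta^{-\theta})\frac1{\Delta}\sum_{X \in E(\mathcal{H})}\psi(X).\]
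\end{theorem}

The second is a case of \cite[Theorem 7.8]{Kee2}, in the form given in \cite[Theorem 3.2]{KeeCol}. For a graph with a given ordered vertex partition, its \emph{edge vector} lists the number of edges between each pair of parts. The \emph{degree vector} of a vertex lists its number of neighbours in each part.

\begin{theorem}[\cite{Kee2,KeeCol}]\label{T:Keevash}
Let $H$ be a $t$-partite graph of order $q$ with parts $P_1,\ldots,P_t$, having at least one edge between each pair of parts. Let $h=2^{50q^3}$ and $\delta>0$. There is $c>0$ such that the following holds for all sufficiently large $n$. Let $G$ be a $t$-partite graph with parts $C_1,\ldots,C_t$ of sizes between $n/h$ and $n$, in which the density $\delta_{ij}$ between $C_i$ and $C_j$ exceeds $\delta$ for all $i \neq j$. Suppose that
\begin{itemize}[nosep]
\item[(a)] for each $j$, each set $S$ of at most $h$ vertices outside $C_j$ has $(1 \pm c|S|)|C_j|\prod_{i \neq j}\delta_{ij}^{|S \cap C_i|}$ common neighbours in $C_j$;
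\item[(b)] the edge vector of $G$ is an integer multiple of the edge vector of $H$; and
\item[(c)] for each $i$, the degree vector of each vertex in $C_i$ is an integer combination of the degree vectors in $H$ of the vertices in $P_i$.
\end{itemize}
Then the edges of $G$ can be partitioned into copies of $H$.
\end{theorem}

We also need a formula for the weights in a $5$-partite graph. It corresponds to the edge gadget on $K_5$ from \cite{BKLMO}.

\begin{lemma}\label{L:five}
Let $G$ be a $K_3$-divisible $5$-partite graph with $m$ edges, of which $m_{ij}$ join parts $i$ and $j$. For each $3$-subset $T$ of $\{1,\ldots,5\}$, let
\[x_T=\frac{m}{3}-\frac12\sum_{i \in T,\, j \notin T}m_{ij}.\]
Then each $x_T$ is an integer, and $\sum_{T \supseteq \{i,j\}}x_T=m_{ij}$ for each pair $\{i,j\}$.
\end{lemma}

\begin{proof}
We have $3 \mid m$, and each edge cut has even size because all degrees are even. So $x_T$ is an integer. Of the three cuts given by the sets $T \supseteq \{i,j\}$, none contains an edge between parts $i$ and $j$, and exactly two contain any other edge. So the sum is $m-(m-m_{ij})$.
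\end{proof}

We can now prove our remaining results.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:int}}}]
Divisibility is clearly necessary, so suppose that $G$ is $K_3$-divisible. Take $\gamma_0$ and $K$ from Lemma~\ref{L:spread}, and let $\alpha=\frac1{10}\e$ and $p=\frac14\gamma_0$. Let $H$ be the $5$-partite graph consisting of $10\mu$ vertex-disjoint triangles, $\mu$ on each triple of parts. Here $\mu$ is chosen so that the number $h$ in Theorem~\ref{T:Keevash} is at least $1/\alpha$. Take $c$ from that theorem with $\delta=\frac12p\alpha^2$. All of these constants depend only on $\e$, as will the constants implicit in our $O(\cdot)$ and $\Omega(\cdot)$ notation. We take $\gamma$ sufficiently small in terms of them, and then $n$ sufficiently large.

By Lemma~\ref{L:basic}(ii), the vertices can be partitioned into classes $C_1,\ldots,C_5$, each a union of groups and each of size at least $\alpha n$. Form a $5$-partite graph $R$ by selecting each edge of $G$ between $C_i$ and $C_j$, for $i \neq j$, independently with probability
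\[p_{ij}=\frac{p\alpha^2n^2}{|C_i||C_j|} \in [p\alpha^2,p].\]
By Chernoff's inequality and a union bound, we may fix $R$ so that
\begin{itemize}[nosep]
\item[(R1)] $R$ has maximum degree at most $2pn$;
\item[(R2)] $R$ has $(p\alpha^2+O(\gamma))n^2$ edges between each two classes; and
\item[(R3)] for each $j$, each set $S$ of at most $h$ vertices outside $C_j$ has $|C_j|\prod_{i \neq j}p_{ij}^{|S \cap C_i|}+O(\gamma n)$ common $R$-neighbours in $C_j$.
\end{itemize}

\medskip\noindent{\bf Covering most of $G-R$.}
By (R1) and Lemma~\ref{L:spread}, $G-R$ has a fractional $K_3$-decomposition $\omega$ with all weights at most $K/n$. Form a $3$-uniform hypergraph $\mathcal{H}$ on the edge set of $G-R$ by selecting each triangle $X$ of $G-R$ independently with probability $\sqrt{n}\,\omega(X)$. Its codegrees are at most 1. By Chernoff's inequality we may assume that all its degrees are $(1 \pm n^{-1/10})\sqrt{n}$. Put $\Delta=(1+n^{-1/10})\sqrt{n}$.

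For each vertex $v$, let $\psi_v$ be the indicator function of the selected triangles that contain $v$. Then
\[\sum_X\psi_v(X)=\big(\tfrac12+o(1)\big)\Delta\deg_{G-R}(v),\]
and $\deg_{G-R}(v) \geq \frac14n$ by Lemma~\ref{L:basic}(i). So Theorem~\ref{T:EGJ} applies to these functions. It gives edge-disjoint triangles in $G-R$ that leave at most $\gamma n$ edges uncovered at each vertex.

\medskip\noindent{\bf Covering the rest of $G-R$.}
In this step and the next we choose $O(\gamma n^2)$ further triangles, one at a time. Call a vertex \emph{full} once at least $\sqrt{\gamma}n$ of its edges in $R$ have been used. At any time there are $O(\sqrt{\gamma}n)$ full vertices.

For each uncovered edge $uv$ of $G-R$ in turn, we choose a triangle $uvz$ such that $uz$ and $vz$ are unused edges of $R$ and $z$ is not full. A full vertex can have another of its edges in $R$ used only when it is an end of the edge being covered. So at most $3\sqrt{\gamma}n$ edges of $R$ are ever used at any vertex. By (R3), $u$ and $v$ have $\Omega(n)$ common $R$-neighbours in a class that contains neither of them, and only $O(\sqrt{\gamma}n)$ of these are unavailable. Hence the choice can always be made. Let $R'$ be the graph of unused edges of $R$. It is obtained from $G$ by deleting edge-disjoint triangles, so it is $K_3$-divisible.

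\medskip\noindent{\bf Decomposing $R'$.}
Apply Lemma~\ref{L:five} to $R'$. By (R2), each of the ten integers $x_T$ is $(\frac13p\alpha^2+O(\gamma))n^2$. Let $x$ be the largest multiple of $\mu$ that exceeds none of them. For each $T$, we remove $x_T-x=O(\gamma n^2)$ triangles that meet the three classes indexed by $T$, each time using only unused edges and vertices that are not full. This is possible because, by (R3), $R$ has $\Omega(n^3)$ triangles on these classes, and only $O(\sqrt{\gamma}n^3)$ of them contain a used edge or a full vertex.

The remaining graph $R''$ has exactly $3x$ edges between each two classes, while $H$ has $3\mu$ between each two parts. So $R''$ satisfies condition (b) of Theorem~\ref{T:Keevash}. The degree vectors of the vertices in one part of $H$ are the sums of two distinct unit vectors indexed by the other four parts. These generate all integer vectors on those four coordinates that have even sum. As all degrees in $R''$ are even, (c) holds. Finally, $R''$ differs from $R$ in $O(\sqrt{\gamma}n)$ edges at each vertex. So its densities are $p_{ij}+O(\sqrt{\gamma})>\delta$, and (a) follows from (R3) because $\gamma$ is small. Thus $R''$ can be partitioned into copies of $H$, and hence into triangles.
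\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:dense}}}]
We treat the two parts in turn.

\noindent{\bf (i).}
Write $\lambda g$ for $(\lambda g_1,\ldots,\lambda g_s)$. If there is a $3$-GDD of type $\lambda g$, then $\lambda g$ is feasible by Theorem~\ref{T:frac}. Since $\Phi$ is homogeneous, $g$ is feasible too.

Conversely, suppose that $g$ is feasible. By Theorem~\ref{T:frac}, the equations $\sum_kx_{ijk}=g_ig_j$ have a nonnegative solution, and hence a nonnegative rational one. Let $D$ be a common denominator. Let $H$ be the $s$-partite graph consisting of $Dx_{ijk}$ vertex-disjoint triangles on parts $i$, $j$ and $k$, for each triple, with all of these triangles disjoint. It has $Dg_ig_j$ edges between parts $i$ and $j$. Its order is at least $n-1$, so the number $h$ in Theorem~\ref{T:Keevash} is at least $n$.

Let $\lambda$ be a large multiple of $Dg_1 \cdots g_s$. We apply Theorem~\ref{T:Keevash} to $K_{\lambda g}$, with $\lambda n$ in place of $n$. Conditions (a) and (b) are immediate. The degree vector of a vertex in the $i$th group is $\lambda/(Dg_i)$ times the sum of the degree vectors in the $i$th part of $H$, so (c) holds as well. Hence $K_{\lambda g}$ has a $K_3$-decomposition.

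\noindent{\bf (ii).}
We may assume that $\eta \leq \frac18$. If the entries of $g$ are odd, add groups of size 1 so that the order becomes odd. If they are even, add groups of size 2. In either case we can add between $\frac12\eta n$ and $\frac12\eta n+2$ points, and all degrees are then even.

Now consider adding two more groups, of sizes 1 and 5 in the first case and of sizes 2 and 4 in the second. This keeps all degrees even. Twice the number of edges is the square of the order minus the sum of the squares of the group sizes, so it increases by 1 modulo 3. After at most two such additions we have a type $g^*$ for which $K_{g^*}$ is $K_3$-divisible. For large $n$ we have added at most $\eta n$ points, and $g^*$ is $\frac1{164}\eta^2$-feasible by Lemma~\ref{L:pad}. Theorem~\ref{T:int} gives a $3$-GDD of type $g^*$.
\end{proof}

It is natural to ask whether a $3$-GDD of type $g$ exists whenever $g$ is feasible and $K_g$ is $K_3$-divisible. We know of no counterexample. However, this question is no easier for large orders than it is in general. If $g$ has order $n$, let $\hat g$ be obtained by adding two groups of size $n$. In a decomposition of $K_{\hat g}$, integral or fractional, the triangles on the $n^2$ edges between the new groups use up all the edges from these groups to the old ones. Such triangles are supplied by any Latin square of order $n$. So $K_{\hat g}$ has a decomposition of either kind exactly when $K_g$ does, and the same is true of $K_3$-divisibility. By iterating, any counterexample would give counterexamples of arbitrarily large order. Removing the $\e$ from Theorem~\ref{T:int} would therefore settle the existence of $3$-GDDs of every order.

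\end{document}
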